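\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\mr}{\mathring}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\SMC}{SMC}
\DeclareMathOperator{\Hom}{Hom}
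\DeclareMathOperator{\Frac}{Frac}

\title[A Direct Comparison of Motivic Chern Classes]{A Direct Comparison of the Motivic Chern Classes of Open Projected Richardson Varieties and Affine Schubert Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Su, Xiong and Zhong showed that the Segre motivic Chern (SMC) classes of an open projected Richardson variety and of the corresponding opposite affine Schubert cell give the same class on an orbit in the affine Grassmannian. Their proof matches two systems of recursions. We give a short direct proof, valid for every reductive group and every dominant cocharacter. The affine SMC classes are coefficient functionals on a twisted group algebra. One multiplication in this algebra turns their localizations into the fixed point formula for the pushforward along $G/B\to G/P$.
\end{abstract}

\maketitle

\section{Introduction}

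Fix a connected reductive group $G$ over $\mathbb C$, a Borel subgroup $B$, a maximal torus $T\subset B$, and a dominant cocharacter $\la$. The stabilizer of $\la$ in the Weyl group $W$ is the Weyl group $W_P$ of a parabolic subgroup $P\supset B$. Write $W^P$ for the set of shortest representatives of $W/W_P$. For $u\in W$ and $w\in W^P$, intersect the Schubert cell $X(w)^\circ$ with the opposite Schubert cell $Y(u)^\circ$ and take the image under $\pi:G/B\to G/P$. The nonempty images are the open projected Richardson varieties. They stratify $G/P$ \cite{KLS14}, and on a Grassmannian they are the open positroid varieties \cite{KLS13}.

He and Lam \cite{HL15} labeled these strata by the elements $f=ut_\la w^{-1}$ of the extended affine Weyl group. Thus $f$ indexes both a subvariety $\mr\Pi_f\subset G/P$ and an opposite Schubert cell $\mr\Sigma^f$ of the affine flag variety $\Fl_G$. Their classes can be compared through the maps
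\[
G/P\xrightarrow{\ i_\la\ }\Gr_\la\xrightarrow{\ j_\la\ }\Gr_G\xrightarrow{\ r\ }\Fl_G,
\qquad q:=r\circ j_\la,
\]
where $\Gr_\la$ is a $G[[z]]$-orbit in the affine Grassmannian $\Gr_G$ (see Section \ref{sec:Gr}).

For the cohomology and K-theory classes of the closures, the comparison is proved in \cite{HL15}, extending the Grassmannian case in \cite{KLS13}. That proof works at the fixed points. It relies on the AJS--Billey--Graham formula, on a factorization of localizations along reduced products, and on an inversion formula for the finite localization matrix. Fan, Guo, Su and Xiong \cite{FGSX} treated the Segre--MacPherson classes of the open strata by showing that the two sides obey the same recursion. Su, Xiong and Zhong \cite{SXZ} then carried this method over to the Segre motivic Chern (SMC) classes, and obtained the following result \cite[Theorems 1.1 and 5.4]{SXZ}.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
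Let $u\in W$, $w\in W^P$ and $f=ut_\la w^{-1}$, and denote by $\calN$ the normal bundle of $i_\la$. In $K_T(\Gr_\la)[[y]]$ we have
\[
i_{\la*}\bigg(\frac{\SMC_y(\mr\Pi_f)}{\la_y(\calN^*)}\bigg)=q^*\big(\SMC_y(\mr\Sigma^f)\big).
\]
\end{thm}

To our knowledge, \cite{SXZ} contains the only previous proof. It combines the left and right Demazure--Lusztig operators with Deodhar's lemma on $W^P$ to get a recursion with eight cases on $G/P$. These are merged into four cases and matched with four cases on $\Gr_G$, and the theorem follows by induction on $\ell(w)$.

The proof given here needs neither of these recursions, nor a subword formula for the localizations. The fixed point classes $\delta_g$ of $\Fl_G$ span a twisted group algebra, on which $\SMC_y(\mr\Sigma^f)$ is a linear functional $\sigma^f$. Let $\calT_w=\sum_{x\in W}m_x\delta_x$ be the motivic Chern class of $X(w)^\circ$. For $\mu\in W\la$, the whole computation is
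\[
\sigma^{ut_\la w^{-1}}(\delta_{t_\mu})
=\sigma^{ut_\la}(\delta_{t_\mu}\calT_w)
=\sum_{x\in W}m_x\,\sigma^{ut_\la}(\delta_{t_\mu x})
=\sum_{x\la=\mu}x(c_{t_\la})\,m_x\,\sigma^u(\delta_x),
\]
where $c_{t_\la}$ is a product over the tangent weights of $\Gr_\la$. The first equality holds because $w^{-1}$ shortens $ut_\la$ by $\ell(w)$. The second holds because translations act trivially on the characters of $T$. The third follows from triangularity, since $t_\la$ is the shortest element of $Wt_\la$. The last sum is the fixed point formula for the left-hand side of Theorem \ref{thm:intro}.

The tools in Section \ref{sec:algebra} are known, and we include their short proofs so that no result of \cite{SXZ} or \cite{FGSX} is assumed. The twisted group algebra is due to Kostant and Kumar \cite{KK90}. Its use with the torus $T$ in affine type goes back to Peterson; see \cite{LSS10}. In finite type, its Demazure--Lusztig elements were studied in \cite{NN}, and their dual bases were identified with stable bases in \cite{SZZ}. Proposition \ref{prop:MC} is the affine form of \cite[Theorem 1.1]{AMSS24}. The recursion in Lemma \ref{lem:descent} appears in \cite{MS22} for $G/B$ and in \cite[Theorem 4.5]{SXZ} for $\Fl_G$. Lemma \ref{lem:fiber} extends the length argument that starts the induction in \cite{SXZ}, and is close in spirit to the factorization used in \cite[Section 5]{HL15}. The new step is the computation above: it moves $w$ from the index of the affine class into its argument, where $\calT_w$ produces the sum over a fiber of $\pi$.

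\section{Preliminaries}

\subsection{The extended affine Weyl group}
We keep the notation of the introduction. The positive roots are those of $B$, the opposite Borel subgroup is $B^-$, and $w_0\in W$ is the longest element. Let $W_\ext=W\ltimes X_*(T)$, so that $xt_\mu x^{-1}=t_{x\mu}$ for $x\in W$ and $\mu\in X_*(T)$. Each $g\in W_\ext$ has a reduced expression $g=s_1\cdots s_l\,\omega$, where the $s_k$ are affine simple reflections, $l=\ell(g)$ and $\ell(\omega)=0$. The Bruhat order compares only elements with the same $\omega$. The Iwahori--Matsumoto formula \cite{IM65} reads
\begin{equation}\label{eq:IM}
\ell(xt_\mu)=\sum_{\al>0}\big|\langle\mu,\al\rangle+\chi(x\al<0)\big|,
\end{equation}
where $\chi(\cdot)$ is $1$ if the condition holds and $0$ otherwise.

\begin{lem}[{\cite[Section 2]{HL15}}]\label{lem:length}
For $\mu\in W\la$, $u\in W$ and $w\in W^P$,
\[
\ell(t_\mu)=\ell(t_\la),\qquad \ell(ut_\la w^{-1})=\ell(u)+\ell(t_\la)-\ell(w).
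\]
\end{lem}
\begin{proof}
The first equality is immediate from \eqref{eq:IM}. For the second, apply \eqref{eq:IM} to $uw^{-1}t_{w\la}$ and write each positive root as $\pm w\be$ with $\be>0$. The term for $\be$ is the absolute value of $\langle\la,\be\rangle+\chi(u\be<0)-\chi(w\be<0)$. This number is nonnegative, because $w\be<0$ forces $\langle\la,\be\rangle\geq1$. Now sum over $\be$.
\end{proof}

\subsection{Hecke algebra and R-polynomials}
The Hecke algebra $H$ of $W_\ext$ over $\mathbb Z[y^{\pm1}]$ has a basis $\{\calT_g\}$. Its defining relations are $\calT_g\calT_h=\calT_{gh}$ when $\ell(gh)=\ell(g)+\ell(h)$, and $(\calT_s+1)(\calT_s+y)=0$ for each affine simple reflection $s$. We will work with the second basis
\[
\calE_g:=(-y)^{\ell(g)}\,\calT_{g^{-1}}^{-1}.
\]
It satisfies
\begin{equation}\label{eq:E}
\calE_g\calE_h=\calE_{gh}\ \text{ if }\ell(gh)=\ell(g)+\ell(h),\qquad
\calE_s=\calT_s+1+y,\qquad \calE_s\calT_s=-y.
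\end{equation}
After applying the bar involution, the definition of the R-polynomials in \cite{KL79} becomes
\begin{equation}\label{eq:R}
\calT_g=\sum_{f\leq g}R_{f,g}(-y)\,\calE_f .
\end{equation}
Here $R_{g,g}=1$, and $R_{f,g}=0$ unless $f\leq g$.

\subsection{Motivic Chern classes and localization}
We write $K^T$ and $K_T$ for equivariant K-homology and K-cohomology, and identify them on smooth varieties. For a vector bundle $V$ put $\la_y(V)=\sum_i y^i[\wedge^iV]$.

Let $X$ be a smooth quasi-projective $T$-variety. The motivic Chern transformation assigns a class in $K^T(X)[y]$ to each quasi-projective $T$-variety over $X$. It is additive under decomposition into an invariant open subvariety and its complement, it commutes with proper equivariant pushforward, and it sends $\id_X$ to $\la_y(T^*X)$. See \cite{BSY10}, and \cite{FRW21}, \cite[Theorem 4.2]{AMSS24} for the equivariant case. For an invariant subvariety $Z\subset X$, the class of the inclusion is denoted by $\MC_y(Z)$, and $\SMC_y(Z):=\MC_y(Z)/\la_y(T^*X)$.

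If $Z$ is smooth but the ambient variety is singular, $\MC_y(Z)$ is obtained by pushing forward from an equivariant resolution of $\overline Z$ that is an isomorphism over $Z$. Any two such resolutions are dominated by a third, so the choice does not matter.

Let $R(T)$ be the representation ring of $T$, and let $Q$ be the field of formal Laurent series in $y$ over $\Frac R(T)$. We use the localization theorem \cite[Chapter 5]{CG97} in the following form. If $X$ is a projective $T$-variety with finitely many fixed points $p$, the classes $[\calO_p]$ form a basis of $Q\otimes_{R(T)}K^T(X)$. If $X$ is also smooth, then every class $\gamma$ satisfies
\begin{equation}\label{eq:loc}
\gamma=\sum_{p}\frac{\gamma|_p}{\la_{-1}(T_p^*X)}\,[\calO_p].
\end{equation}

\subsection{The finite and affine SMC classes}
Let $X(w)^\circ=BwB/B$ and $Y(u)^\circ=B^-uB/B$. Let $\calI\subset G[[z]]$ be the preimage of $B$ under $z\mapsto0$, and let $\Fl_G=G(\!(z)\!)/\calI$. The $T$-fixed points of $\Fl_G$ are indexed by $W_\ext$, with $xt_\mu$ corresponding to $\dot xz^{-\mu}\calI$. The $\calI$-orbit of the fixed point $g$ is the Schubert cell $\mr\Sigma_g$. We regard $G/B$ as a Schubert variety in $\Fl_G$, so that $X(w)^\circ=\mr\Sigma_w$ for $w\in W$.

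The group $K^T(\Fl_G)$ is the direct limit of the K-homology groups of finite unions of Schubert varieties. As in \cite{LSS10}, we have $K_T(\Fl_G)=\Hom_{R(T)}(K^T(\Fl_G),R(T))$, and the localization of a class $\gamma$ at $g$ is $\gamma|_g=\langle[\calO_g],\gamma\rangle$.

The classes in Theorem \ref{thm:intro} are those of \cite[Definitions 3.1, 3.5, 3.12 and 4.3]{SXZ}.

\begin{dfn}\label{def:SMC}
(1) For $f=ut_\la w^{-1}$ with $u\in W$ and $w\in W^P$,
\[
\SMC_y(\mr\Pi_f):=\frac{\pi_*\big(\MC_y(X(w)^\circ)\cdot\SMC_y(Y(u)^\circ)\big)}{\la_y(T^*(G/P))}\in K_T(G/P)[[y]].
\]

(2) For $f\in W_\ext$, the class $\SMC_y(\mr\Sigma^f)\in K_T(\Fl_G)[[y]]$ is determined by
\[
\big\langle\MC_y(\mr\Sigma_g),\SMC_y(\mr\Sigma^f)\big\rangle=R_{f,g}(-y)\qquad\text{for all }g\in W_\ext.
\]
\end{dfn}

\begin{rem}
In \cite{SXZ}, part (2) is written as an expansion in the basis dual to $\{\MC_y(\mr\Sigma_g)\}$, which is the same condition. The interpretation of (1) as the class of the subvariety $\mr\Pi_f$ rests on an unpublished formula of Sch\"urmann \cite[Remarks 3.2 and 3.6]{SXZ}. Neither the theorem of \cite{SXZ} nor our proof depends on that formula.
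\end{rem}

\section{SMC classes in the twisted group algebra}\label{sec:algebra}

In this section we realize the classes $\SMC_y(\mr\Sigma^f)$ and $\SMC_y(Y(u)^\circ)$ as coefficients in the basis $\{\calE_f\}$.

\subsection{MC classes of affine Schubert cells}
Let $W_\ext$ act on $Q$ through its quotient $W$, fixing $y$. The twisted group algebra is
\[
\calA=\bigoplus_{g\in W_\ext}Q\,\delta_g,\qquad (a\delta_g)(b\delta_h)=a\,g(b)\,\delta_{gh}\quad(a,b\in Q).
\]
We always view it as a left $Q$-vector space. The elements $\delta_x$ with $x\in W$ span a subalgebra $\calA_W$. Setting $[\calO_g]=\delta_g$ identifies $Q\otimes K^T(\Fl_G)$ with $\calA$, and $Q\otimes K^T(G/B)$ with $\calA_W$.

For an affine simple reflection $s$, let $\al_s$ be the restriction to $T$ of the corresponding affine simple root. It is a root of $G$, and $s\al_s=-\al_s$. Put
\[
\kappa_\al=\frac{1+ye^{\al}}{1-e^{\al}},\qquad
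D_s=(1+\delta_s)\kappa_{\al_s}-1=\kappa_{-\al_s}\delta_s+\kappa_{\al_s}-1 .
\]

\begin{prop}\label{prop:MC}
If $g=s_1\cdots s_l\,\omega$ is reduced, then $\MC_y(\mr\Sigma_g)=D_{s_1}\cdots D_{s_l}\delta_\omega$. The assignment $\calT_g\mapsto\MC_y(\mr\Sigma_g)$ defines an algebra homomorphism $H\to\calA$.
\end{prop}
\begin{proof}
Let $\calP_s=\calI\sqcup\calI\dot s\calI$. Consider the Bott--Samelson variety \cite[Chapter 7]{Ku02} and its map to $\Fl_G$:
\[
Z=\calP_{s_1}\times^\calI\cdots\times^\calI\calP_{s_l}/\calI,\qquad
\theta[p_1,\dots,p_l]=p_1\cdots p_l\,\dot\omega\calI .
\]
The variety $Z$ is an iterated $\mathbb P^1$-bundle. Its fixed points are the sequences $(\epsilon_1,\dots,\epsilon_l)$ with $\epsilon_k\in\{\id,s_k\}$, and the cotangent weights at such a point are $\epsilon_1\cdots\epsilon_k\al_{s_k}$ for $1\leq k\leq l$. So \eqref{eq:loc} gives
\[
\theta_*\la_y(T^*Z)=\sum_\epsilon\delta_{\epsilon_1}\kappa_{\al_{s_1}}\cdots\delta_{\epsilon_l}\kappa_{\al_{s_l}}\delta_\omega=(D_{s_1}+1)\cdots(D_{s_l}+1)\,\delta_\omega .
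\]
This computation does not require the word to be reduced. For $J\subset\{1,\dots,l\}$, it therefore applies to $Z_J=\{p_k\in\calI\text{ for }k\notin J\}$, the Bott--Samelson variety of the subword $J$. The open set where no $p_k$ lies in $\calI$ maps isomorphically onto $\mr\Sigma_g$. By inclusion--exclusion,
\[
\MC_y(\mr\Sigma_g)=\sum_J(-1)^{l-|J|}\Big(\prod_{k\in J}(D_{s_k}+1)\Big)\delta_\omega=D_{s_1}\cdots D_{s_l}\delta_\omega .
\]

Elements of length zero permute the affine simple roots, so $\delta_\omega D_s=D_{\omega s\omega^{-1}}\delta_\omega$. Hence the classes $\MC_y(\mr\Sigma_g)$ multiply correctly when lengths add. Finally, $\kappa_\al+\kappa_{-\al}=1-y$ gives $(D_s+1)^2=(1-y)(D_s+1)$, which is the quadratic relation.
\end{proof}

From now on $\calT_g$ and $\calE_g$ denote their images in $\calA$. Expanding the product in Proposition \ref{prop:MC} shows that $\calT_g\in c_g^{-1}\delta_g+\sum_{h<g}Q\delta_h$, where
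\[
c_g:=\prod_{k=1}^l\kappa_{s_1\cdots s_k\al_{s_k}}^{-1}
=\frac{\la_{-1}(T_g^*\mr\Sigma_g)}{\la_y(T_g^*\mr\Sigma_g)} .
\]
Together with \eqref{eq:R}, this shows that $\{\calT_g\}$ and $\{\calE_g\}$ are $Q$-bases of $\calA$, and that
\begin{equation}\label{eq:tri}
\delta_g\in c_g\,\calE_g+\sum_{h<g}Q\,\calE_h .
\end{equation}

\subsection{SMC classes as coefficients}
For $a\in\calA$, let $\sigma^f(a)\in Q$ be the coefficient of $\calE_f$ in $a$. By \eqref{eq:R} we have $\sigma^f(\calT_g)=R_{f,g}(-y)$. Thus $\sigma^f$ is the pairing with $\SMC_y(\mr\Sigma^f)$, and in particular
\begin{equation}\label{eq:affine}
\SMC_y(\mr\Sigma^f)|_g=\sigma^f(\delta_g).
\end{equation}

\begin{lem}\label{lem:descent}
Let $h\in W_\ext$ and $w\in W$ satisfy $\ell(hw^{-1})=\ell(h)-\ell(w)$. Then $\sigma^{hw^{-1}}(a)=\sigma^h(a\calT_w)$ for all $a\in\calA$.
\end{lem}
\begin{proof}
Taking a reduced word for $w$, we may assume that $w=s$ is simple and $hs<h$. By linearity we may assume $a=\calE_g$. By \eqref{eq:E}, the product $\calE_g\calT_s$ equals $\calE_{gs}-(1+y)\calE_g$ if $gs>g$, and $-y\calE_{gs}$ if $gs<g$. Since $hs<h$, the element $\calE_h$ occurs only when $g=hs$, and then its coefficient is $1$.
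\end{proof}

\begin{prop}\label{prop:finite}
For $u,x\in W$ we have $\SMC_y(Y(u)^\circ)|_x=\sigma^u(\delta_x)$.
\end{prop}
\begin{proof}
Define a $Q$-linear form $\xi^u$ on $\calA_W$ by $\xi^u(\delta_x)=\SMC_y(Y(u)^\circ)|_x$, and put $\kappa=\prod_{\al>0}\kappa_\al$. We have $Y(u)^\circ=w_0X(w_0u)^\circ$, and translation by $w_0$ acts on $\calA_W$ as left multiplication by $\delta_{w_0}$. So \eqref{eq:loc} gives
\begin{equation}\label{eq:Y}
\delta_{w_0}\calT_{w_0u}=\MC_y(Y(u)^\circ)=\sum_{x\in W}\xi^u(\delta_x)\,x(\kappa)\,\delta_x .
\end{equation}
Take $u=w_0$. Since $c_{w_0}=w_0(\kappa)^{-1}$, comparison with \eqref{eq:tri} shows that $\xi^{w_0}=\sigma^{w_0}$ on $\calA_W$.

Now let $us<u$, and write $\al=\al_s$. Multiply \eqref{eq:Y} on the right by $\calT_s$. The left side becomes $\delta_{w_0}\calT_{w_0us}$. Since $\kappa\kappa_{-\al}$ is $s$-invariant, the coefficient of $\delta_x$ on the right side becomes
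\[
x(\kappa)\Big(x(\kappa_{-\al})\,\xi^u(\delta_{xs})+x(\kappa_\al-1)\,\xi^u(\delta_x)\Big)=x(\kappa)\,\xi^u(\delta_x\calT_s).
\]
Hence $\xi^{us}(a)=\xi^u(a\calT_s)$. By Lemma \ref{lem:descent} the forms $\sigma^u$ obey the same rule, so $\xi^u=\sigma^u$ on $\calA_W$ for every $u\in W$.
\end{proof}

\section{Comparison of the finite and affine classes}

\subsection{The affine Grassmannian}\label{sec:Gr}
Let $\Gr_G=G(\!(z)\!)/G[[z]]$, with fixed points $p_\mu=z^{-\mu}G[[z]]$, and let $j_\la$ be the inclusion of $\Gr_\la=G[[z]]\cdot p_\la$. The orbit $\Gr_\la$ is an affine bundle over $G/P$, and its zero section is $i_\la(gP)=g\cdot p_\la$; see \cite{Zhu}. By homotopy invariance and \eqref{eq:loc}, a class in $K_T(\Gr_\la)[[y]]$ is determined by its localizations at the points $p_\mu$ with $\mu\in W\la$.

Let $K\subset G$ be a maximal compact subgroup containing the compact torus $T_{\mathbb R}$ of $T$. The map $r$ comes from the inclusion of based loops into all loops, through the identifications $\Gr_G\simeq\Omega K$ and $\Fl_G\simeq LK/T_{\mathbb R}$. It is $T_{\mathbb R}$-equivariant and sends $p_\mu$ to $t_\mu$. Therefore (see \cite{LSS10})
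\begin{equation}\label{eq:q}
(q^*\gamma)|_{p_\mu}=\gamma|_{t_\mu}\qquad(\mu\in W\la).
\end{equation}

\begin{lem}\label{lem:weights}
For $x\in W$ and $\mu=x\la$, we have
\[
x(c_{t_\la})=\frac{\la_{-1}(T^*_{p_\mu}\Gr_\la)}{\la_y(T^*_{p_\mu}\Gr_\la)}.
\]
\end{lem}
\begin{proof}
Since $G$ acts on $\Gr_\la$, it suffices to treat $x=\id$. Conjugation by $z^{-\la}$ sends the root space $z^k\mathfrak g_\al$ to $z^{k-\langle\la,\al\rangle}\mathfrak g_\al$. Hence the tangent spaces of the orbits $\mr\Sigma_{t_\la}$ at $t_\la$ and $\Gr_\la$ at $p_\la$ are, respectively,
\[
\bigoplus_{\al>0}\ \bigoplus_{1\leq k\leq\langle\la,\al\rangle}z^k\mathfrak g_{-\al}
\qquad\text{and}\qquad
\bigoplus_{\al>0}\ \bigoplus_{0\leq k<\langle\la,\al\rangle}z^k\mathfrak g_{-\al}.
\]
These are isomorphic $T$-modules.
\end{proof}

\subsection{Main result}
The points $t_\mu x$ with $x\in W$ are the fixed points in the fiber of $\Fl_G\to\Gr_G$ over $p_\mu$. The next lemma computes $\SMC_y(\mr\Sigma^{ut_\la})$ on this fiber.

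\begin{lem}\label{lem:fiber}
For $u,x\in W$ and $\mu\in W\la$,
\[
\sigma^{ut_\la}(\delta_{t_\mu x})=
\begin{cases}
x(c_{t_\la})\,\sigma^u(\delta_x)&\text{if }x\la=\mu,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lem}
\begin{proof}
Put $\nu=x^{-1}\mu$, so that $t_\mu x=xt_\nu$. By \eqref{eq:tri},
\[
\delta_{t_\mu x}=\delta_x\delta_{t_\nu}\in x(c_{t_\nu})\,\delta_x\calE_{t_\nu}+\sum_{h<t_\nu}Q\,\delta_x\calE_h .
\]
For any $h\in W_\ext$, the element $\delta_x\calE_h=\sum_{v\in W}\sigma^v(\delta_x)\,\calE_v\calE_h$ is a linear combination of the $\calE_{h'}$ with $h'\in Wh$. So it contributes to $\sigma^{ut_\la}$ only if $h\in Wt_\la$.

By Lemma \ref{lem:length}, $t_\la$ is the unique shortest element of $Wt_\la$, and $\ell(t_\nu)=\ell(t_\la)$. Hence no $h<t_\nu$ contributes, and $h=t_\nu$ contributes only if $\nu=\la$. In that case $\calE_v\calE_{t_\la}=\calE_{vt_\la}$ for all $v\in W$, so $\sigma^{ut_\la}(\delta_x\calE_{t_\la})=\sigma^u(\delta_x)$.
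\end{proof}

\begin{thm}\label{thm:main}
For all $u\in W$ and $w\in W^P$, with $f=ut_\la w^{-1}$,
\[
i_{\la*}\bigg(\frac{\SMC_y(\mr\Pi_f)}{\la_y(\calN^*)}\bigg)=q^*\big(\SMC_y(\mr\Sigma^f)\big)\in K_T(\Gr_\la)[[y]].
\]
\end{thm}
\begin{proof}
Fix $\mu\in W\la$. We compare the localizations of the two sides at $p_\mu$. Write
\[
\MC_y(X(w)^\circ)=\calT_w=\sum_{x\in W}m_x\delta_x,\qquad m_x\in Q.
\]
By Lemma \ref{lem:length}, we may apply Lemma \ref{lem:descent} with $h=ut_\la$. Moreover, $\delta_{t_\mu}$ commutes with $Q$, because $t_\mu$ acts trivially on $Q$. Using \eqref{eq:q} and \eqref{eq:affine}, and then Lemma \ref{lem:fiber}, we obtain
\begin{equation}\label{eq:rhs}
\begin{aligned}
q^*\big(\SMC_y(\mr\Sigma^f)\big)\big|_{p_\mu}
&=\sigma^{ut_\la w^{-1}}(\delta_{t_\mu})
=\sigma^{ut_\la}(\delta_{t_\mu}\calT_w)\\
&=\sum_{x\in W}m_x\,\sigma^{ut_\la}(\delta_{t_\mu x})
=\sum_{x\la=\mu}x(c_{t_\la})\,m_x\,\sigma^u(\delta_x).
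\end{aligned}
\end{equation}

On the finite side, Proposition \ref{prop:finite} gives
\[
\MC_y(X(w)^\circ)\cdot\SMC_y(Y(u)^\circ)=\sum_{x\in W}m_x\,\sigma^u(\delta_x)\,[\calO_x].
\]
The map $i_\la\circ\pi$ sends the fixed point $x$ to $p_{x\la}$, and $i_\la^*\la_y(T^*\Gr_\la)=\la_y(T^*(G/P))\,\la_y(\calN^*)$. By Definition \ref{def:SMC} and the projection formula,
\[
i_{\la*}\bigg(\frac{\SMC_y(\mr\Pi_f)}{\la_y(\calN^*)}\bigg)
=\sum_{x\in W}m_x\,\sigma^u(\delta_x)\,\frac{[\calO_{p_{x\la}}]}{\la_y(T^*\Gr_\la)} .
\]
The class $[\calO_{p_{x\la}}]$ restricts at $p_\mu$ to $\la_{-1}(T^*_{p_\mu}\Gr_\la)$ if $x\la=\mu$, and to $0$ otherwise. By Lemma \ref{lem:weights}, the localization of this sum at $p_\mu$ is the last expression in \eqref{eq:rhs}.
\end{proof}

\begin{example}
Let $G=PGL_2$, with simple root $\al$ and reflection $s$, and let $\langle\la,\al\rangle=1$. Then $\Gr_\la=G/B=\mathbb P^1$ and $\calN=0$. The element $\omega=t_\la s$ has length zero, and $t_\la=\omega s$, $t_{-\la}=s\omega$. Solving $\calE_s=D_s+1+y$ for $\delta_s$ and multiplying by $\delta_\omega$ on either side gives
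\[
\delta_{t_{\pm\la}}=\frac{1-e^{\pm\al}}{1+ye^{\pm\al}}\,\calE_{t_{\pm\la}}+\frac{(1+y)e^{\pm\al}}{1+ye^{\pm\al}}\,\calE_\omega .
\]
The pairs $(u,w)=(\id,\id)$, $(s,s)$, $(\id,s)$ correspond to $f=t_\la$, $t_{-\la}$, $\omega$. Their strata are the two fixed points and the complement $\mathbb C^*$. The cotangent weight at $p_{\pm\la}$ is $\pm\al$. So the first coefficient is the localization at $p_{\pm\la}$ of the SMC class of that point. The second is one minus the first, which is the localization of $\SMC_y(\mathbb C^*)$.
\end{example}

\end{document}
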